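\documentclass[12pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=22mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gin}{\mathrm{Gin}}

\begin{document}
\title{Colengths of products of ideals and the sharp form of Lech's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
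\maketitle

\begin{abstract}
For an ideal $I$ of finite colength in a $d$-dimensional regular local ring, let $r(I)$ be the nonnegative real number for which $\binom{r(I)+d-1}{d}$ is the colength of $I$. We prove that $r(IJ)\leq r(I)+r(J)$ and determine when equality holds. It follows that a power of the maximal ideal has the largest Hilbert-Samuel function among all ideals of the same colength. In an arbitrary Noetherian local ring we obtain $e(I)\leq e(R)r(I)^d$, a sharp form of Lech's inequality. This establishes, in every dimension and characteristic, the refinements of Lech's inequality proposed in the work of Huneke, Smirnov and Validashti, including those for mixed multiplicities and for the number of generators of an integrally closed ideal.
\end{abstract}

\section{Introduction}

Multiplicities are defined as limits, and a recurring problem in local algebra is to control such a limit by a single term of the sequence. The basic result of this kind is Lech's inequality \cite{Lec60}, which bounds the multiplicity of an ideal by its colength. It underlies Mumford's notion of stability for local rings \cite{Mum77}, \cite{MS25}, and it is closely tied to estimates for log canonical thresholds \cite{dFEM04}. Refinements and variants appear in \cite{Han03}, \cite{HSV19}, \cite{HMQS20}, \cite{MS23}, \cite{DH26}, and \cite{CL26}.

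In what follows, $(R,\mm)$ is a Noetherian local ring of dimension $d\geq 1$ and $I$ is an $\mm$-primary ideal. We write $\lambda$ for length, $\mu$ for the minimal number of generators, $e(I)$ for the Hilbert-Samuel multiplicity, and $e(R)=e(\mm)$. Lech's inequality reads
\begin{equation}\label{lech}
 e(I)\leq d!\,e(R)\,\lambda(R/I).
\end{equation}
For $d\geq 2$ it is never an equality. When $R$ is regular, the ratio of its two sides tends to one along the ideals $\mm^t$, which satisfy
$$e(\mm^t)=t^d\qquad\text{and}\qquad d!\,\lambda(R/\mm^t)=t(t+1)\cdots(t+d-1).$$
So the constant $d!$ cannot be improved, but lower order terms are missing from \eqref{lech}.

Candidates for these terms were put forward in the paper of Huneke, Smirnov and Validashti \cite{HSV19}. Define the unsigned Stirling numbers $c(d,i)$ and the mixed multiplicities $e_i(\mm\vert I)$ by
\begin{equation}\label{def_mixed}
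 \prod_{j=0}^{d-1}(x+j)=\sum_{i=1}^d c(d,i)x^i,\qquad e(\mm^aI^b)=\sum_{i=0}^d\binom{d}{i}e_i(\mm\vert I)\,a^{d-i}b^i .
\end{equation}
Thus $e_0(\mm\vert I)=e(R)$ and $e_d(\mm\vert I)=e(I)$. In our notation the problems are the following.

\begin{question}[see \cite{HSV19}]\label{question}
Let $R$ be a regular local ring of dimension $d\geq 2$, and let $I$ be an $\mm$-primary ideal. Do the following inequalities hold?
\begin{enumerate}[$(i)$]
 \item $\prod_{j=0}^{d-1}\big(e(I)^{1/d}+j\big)\leq d!\,\lambda(R/I)$.
 \item $\sum_{i=1}^d c(d,i)\,e_i(\mm\vert I)\leq d!\,\lambda(R/I)$.
 \item $\sum_{i=0}^{d-1} c(d,i+1)\,e_i(\mm\vert I)\leq (d-1)!\,\mu(I)$, provided that $I$ is integrally closed.
\end{enumerate}
\end{question}

All three are equalities for $I=\mm^t$. Low-dimensional cases were proved in \cite{HSV19}, together with the weaker estimate
\begin{equation}\label{hsv}
 e(\mm I)\leq d!\,e(R)\,\lambda(R/I)\qquad (d\geq 4).
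\end{equation}
To our knowledge the three inequalities have remained open in general dimension. We prove all of them, along with versions for arbitrary Noetherian local rings. They come from a stronger statement in which no multiplicity appears.

\subsection*{A Minkowski inequality for colengths}
Let $r(I)$ be the nonnegative real number defined by
$$\lambda(R/I)=\binom{r(I)+d-1}{d}.$$
If $R$ is regular, then $r(\mm^t)=t$. Our central result, Theorem \ref{mainthm}, says that
\begin{equation}\label{minkowski}
 r(IJ)\leq r(I)+r(J)
\end{equation}
for all $\mm$-primary ideals $I,J$ of a regular local ring. For $d\geq 2$, equality holds only when both ideals are powers of $\mm$.

Two known results are special or limiting cases of \eqref{minkowski}. Applying it to $I^n$ and $J^n$ and letting $n\to\infty$ gives the regular case of the Minkowski inequality for multiplicities, due to Teissier \cite{Tei77} and to Rees and Sharp \cite{RS78}. Taking $J=\mm$ gives $\mu(I)\leq\binom{r(I)+d-1}{d-1}$, a bound of the type found by Berman \cite{Ber81} and by Elias, Robbiano and Valla \cite{ERV91}. The weaker assertion that $\lambda(R/I)^{1/d}$ is subadditive can be deduced from the complemented Brunn-Minkowski inequality of Milman and Rotem \cite{MR14}, but applied to powers of $I$ it only recovers \eqref{lech}.

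\subsection*{Generic initial ideals and slicing}
The method is taken from the work of Das and Truong \cite{DT26} on density functions of filtrations. They pass to associated graded rings and to generic initial ideals, which retain the Hilbert function and are compatible with products. They then slice the resulting monomial ideals along one variable, so that a saturated density function in $d$ variables becomes the integral of a density function in $d-1$ variables \cite[Theorem 5.2]{DT26}. The slices obey a Brunn-Minkowski inequality \cite[Corollary 3.15]{DT26}. This use of generic initial ideals for families of ideals has its origin in \cite{May14} and \cite{DST15}.

We carry out the same plan before any limit is taken, with binomial coefficients in place of powers. Inequality \eqref{minkowski} in $d-1$ variables serves as the Brunn-Minkowski inequality for the slices. We slice along the largest variable, whereas \cite{DT26} uses the smallest. With this choice, removing one slice from a strongly stable ideal lowers $r$ by at least one (Lemma \ref{drop}). That lemma is a form of Macaulay's theorem. The use of binomial coefficients with real argument in such statements is due to Lov\'asz \cite{Lov79}, and its proof is modelled on Frankl's \cite{Fra84}; see also \cite{BFS87}. The new ingredient is Proposition \ref{superadditive}, which shows that a drop of at least one suffices to pass from the slices to the whole ideal.

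\subsection*{Hilbert-Samuel functions and filtrations}
Iterating \eqref{minkowski} bounds every value of the Hilbert-Samuel function in a regular local ring:
$$\lambda(R/I^n)\leq\binom{n\,r(I)+d-1}{d}\qquad\text{for all } n\geq 1.$$
In particular, if $I$ has the colength of $\mm^t$, then $\lambda(R/I^n)\leq\lambda(R/\mm^{tn})$ for all $n$. For a filtration $\{I_n\}_{n\in\NN}$ of $\mm$-primary ideals, the sequence $r(I_n)$ is subadditive. The multiplicity of the filtration, known to exist as a limit by \cite{LM09} and \cite{Cut14}, is therefore an infimum, and each single $I_n$ bounds it from above (Corollary \ref{filtration}). A sharp lower bound for the number of lattice points under a convex hypersurface follows (Corollary \ref{lattice}).

\subsection*{Multiplicities, mixed multiplicities and generators}
Theorem \ref{sharp_lech} shows that
$$e(I)\leq e(R)\,r(I)^d$$
in every Noetherian local ring. For regular $R$ this is Question \ref{question}\,$(i)$. The bound is attained for all positive integer values of $d$, $e(R)$ and $r(I)$ (Example \ref{sharp_example}). It also identifies the largest power of $\mm$ that may be inserted in \eqref{hsv} (Corollary \ref{best_power}). Parts $(ii)$ and $(iii)$ of Question \ref{question} are proved in Theorems \ref{mixed} and \ref{generators}. The latter adds the lower order terms to a bound for $e_{d-1}(\mm\vert I)$ due to Dao and Smirnov \cite{DS19}.

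Section \ref{binomial} contains the estimates for binomial polynomials. Section \ref{regular} proves the Minkowski inequality (Theorem \ref{mainthm}) and applies it to filtrations. Section \ref{general} treats multiplicities in arbitrary local rings (Theorem \ref{sharp_lech}), and Section \ref{section_mixed} treats mixed multiplicities and numbers of generators (Theorems \ref{mixed} and \ref{generators}).

\section{Binomial polynomials}\label{binomial}

For an integer $d\geq 1$ put
$$b_d(x)=\binom{x+d-1}{d}=\frac{x(x+1)\cdots(x+d-1)}{d!}.$$
This polynomial has nonnegative coefficients, and $b_d'>0$ on $[0,\infty)$. It is an increasing bijection of $[0,\infty)$ with $b_d(1)=1$.

In this section we fix $d\geq 2$ and abbreviate $f=b_d$ and $p=b_{d-1}$. Then
\begin{equation}\label{pascal}
 f(x)=\frac{x+d-1}{d}\,p(x),\qquad f(x-1)=\frac{x-1}{d}\,p(x),\qquad f(x)-f(x-1)=p(x).
\end{equation}
For $x>0$ set
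$$K(x)=1+\frac{x\,p''(x)}{p'(x)}.$$

\begin{lemma}\label{estimates}
Every real number $x\geq 1$ satisfies the three inequalities below.
\begin{enumerate}[$(i)$]
 \item $\dfrac{K(x)}{x}<\dfrac{f''(x-1)}{f'(x-1)}$.
 \item $\dfrac{xK'(x)}{K(x)}\leq\dfrac{d-1}{x+d-1}$.
 \item $f'(x)\leq\dfrac{x+d-1}{d-1}\,p'(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $p,p',p''$ for the values at $x$, and put $\sigma_j=\sum_{i=0}^{d-2}(x+i)^{-j}$ for $j=1,2$. Logarithmic differentiation gives $p'=\sigma_1p$ and $p''=(\sigma_1^2-\sigma_2)p$.

\smallskip\noindent
$(i)$. Differentiating the second identity in \eqref{pascal}, we get $d\cdot f'(x-1)=p+(x-1)p'$ and $d\cdot f''(x-1)=2p'+(x-1)p''$. Hence
\begin{align*}
 d\cdot\big(xp'f''(x-1)-(p'+xp'')f'(x-1)\big)&=(x+1)(p')^2-pp'-xpp''\\
 &=p^2\big(\sigma_1^2-\sigma_1+x\sigma_2\big)\\
 &=p^2\Big(\sigma_1^2-\sum_{i=0}^{d-2}\frac{i}{(x+i)^2}\Big).
\end{align*}
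The last expression is positive, because
$$\sigma_1^2\geq\sum_{i=0}^{d-2}\sum_{j=0}^{i}\frac{1}{(x+i)(x+j)}\geq\sum_{i=0}^{d-2}\frac{i+1}{(x+i)^2}.$$
Division by $d\cdot xp'f'(x-1)>0$ gives $(i)$.

\smallskip\noindent
$(ii)$. By Rolle's theorem, the roots of $p'$ are $-\theta_1,\ldots,-\theta_{d-2}$ with $0<\theta_j<d-1$. (There are none if $d=2$.) Thus $K(x)=1+\sum_j x/(x+\theta_j)$, and
$$xK'(x)=\sum_j\frac{\theta_j}{x+\theta_j}\cdot\frac{x}{x+\theta_j}\leq\frac{d-1}{x+d-1}\,K(x).$$

\smallskip\noindent
$(iii)$. We have $\sigma_1\geq (d-1)/(x+d-1)$, that is, $p\leq (x+d-1)p'/(d-1)$. The first identity in \eqref{pascal} now yields
$$d\cdot f'(x)=p+(x+d-1)p'\leq\frac{d}{d-1}\,(x+d-1)p'.\qedhere$$
\end{proof}

\begin{definition}\label{def_xi}
For real numbers $\delta\geq 1$ and $x\geq 1$, let $\xi_\delta(x)$ be the positive real number determined by
$$b_{d-1}\big(\xi_\delta(x)\big)=b_d(x)-b_d\big(\max\{x-\delta,0\}\big).$$
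\end{definition}

In Section \ref{regular}, $\xi_\delta(x)$ will measure a slice whose removal lowers the invariant $r$ from $x$ to $x-\delta$.

\begin{proposition}\label{superadditive}
For all real numbers $\delta,x,y\geq 1$,
$$\xi_\delta(x)+\xi_\delta(y)\leq\xi_\delta(x+y).$$
Equality holds if and only if $\delta=1$.
\end{proposition}
\begin{proof}
By \eqref{pascal} we have $\xi_1(x)=x$, which settles the case $\delta=1$. For the other case, consider the region $\Omega=\{(z,x)\in\RR^2\mid z\geq 0,\ x\geq z+1\}$. Define a positive function $\xi=\xi(z,x)$ on $\Omega$ by
$$p(\xi)=f(x)-f(z).$$
By \eqref{pascal}, $\xi\geq x$ on $\Omega$, and $\xi=x$ when $x=z+1$. The function $\xi$ is smooth, with
\begin{equation}\label{partials}
 \frac{\partial\xi}{\partial x}=\frac{f'(x)}{p'(\xi)},\qquad\frac{\partial\xi}{\partial z}=-\frac{f'(z)}{p'(\xi)}.
\end{equation}

\smallskip\noindent
\emph{Claim 1.} On $\Omega$ we have $K(\xi)f'(z)<xf''(z)$.

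Fix $z\geq 0$. By \eqref{partials}, Lemma \ref{estimates}\,$(ii)$ at the point $\xi$, and Lemma \ref{estimates}\,$(iii)$ at the point $x$,
$$\frac{\partial}{\partial x}\log K(\xi)=\frac{\xi K'(\xi)}{K(\xi)}\cdot\frac{f'(x)}{\xi\,p'(\xi)}\leq\frac{x+d-1}{\xi+d-1}\cdot\frac{p'(x)}{p'(\xi)}\cdot\frac1\xi\leq\frac1x .$$
The last step uses $\xi\geq x$ and the fact that $p'$ is nondecreasing on $[0,\infty)$. So $K(\xi)/x$ is a nonincreasing function of $x\in[z+1,\infty)$. Together with Lemma \ref{estimates}\,$(i)$, this gives
$$\frac{K(\xi)}{x}\leq\frac{K(z+1)}{z+1}<\frac{f''(z)}{f'(z)}.$$

\smallskip\noindent
\emph{Claim 2.} If $(z,x)\in\Omega$ and $x>z+1$, then $x\big(f'(x)-f'(z)\big)>\xi\,p'(\xi)$.

This time fix $x$, and let $N(z)=x(f'(x)-f'(z))-\xi\,p'(\xi)$ for $0\leq z\leq x-1$. Differentiating the third identity in \eqref{pascal} shows that $N(x-1)=0$. By \eqref{partials} and Claim 1,
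$$N'(z)=-xf''(z)+\big(p'(\xi)+\xi p''(\xi)\big)\frac{f'(z)}{p'(\xi)}=-xf''(z)+K(\xi)f'(z)<0.$$
Hence $N(z)>0$ for $0\leq z<x-1$.

\smallskip\noindent
\emph{Claim 3.} If $\delta>1$, then $\xi_\delta(x)/x$ is strictly increasing on $[1,\infty)$.

The function $\xi_\delta$ is continuous, so it is enough to check the sign of the derivative at points $x>1$ with $x\neq\delta$. Put $z=\max\{x-\delta,0\}$. Then $x-z=\min\{x,\delta\}>1$ and $\xi_\delta(x)=\xi(z,x)$. The quantity $p'(\xi_\delta(x))\,\xi_\delta'(x)$ equals $f'(x)-f'(z)$ if $x>\delta$, and it equals $f'(x)$ if $x<\delta$. In either case Claim 2 gives
$$x\,p'(\xi_\delta(x))\,\xi_\delta'(x)\geq x\big(f'(x)-f'(z)\big)>\xi_\delta(x)\,p'(\xi_\delta(x)).$$
Thus $x\xi_\delta'(x)>\xi_\delta(x)$, which proves the claim.

\smallskip
For $\delta>1$, Claim 3 yields
$$\xi_\delta(x)+\xi_\delta(y)<x\,\frac{\xi_\delta(x+y)}{x+y}+y\,\frac{\xi_\delta(x+y)}{x+y}=\xi_\delta(x+y).\qedhere$$
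\end{proof}

\section{Products of ideals in a regular local ring}\label{regular}

\subsection{Setup}\label{setup}
In this section $(R,\mm)$ is a regular local ring of dimension $d\geq 1$ with residue field $k$. We do not assume that $R$ contains a field.

\begin{definition}\label{def_r}
Let $I$ be an ideal of finite colength in a ring $A$. We denote by $r_d(I)$ the nonnegative real number such that
$$b_d\big(r_d(I)\big)=\lambda(A/I).$$
When $d=\dim A$, we also write $r(I)$ for $r_d(I)$.
\end{definition}

Note that $r_d(A)=0$, and that $r_d(I)\geq 1$ for every proper ideal $I$.

\subsection{Main Theorem}

\begin{theorem}\label{mainthm}
Let $R$ be as in Setup \ref{setup}, and let $I,J$ be $\mm$-primary ideals.
\begin{enumerate}[$(i)$]
 \item One has $r(IJ)\leq r(I)+r(J)$. For $d\geq 2$, equality holds if and only if both $I$ and $J$ are powers of $\mm$.
 \item For every integer $n\geq 1$,
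 $$\lambda(R/I^n)\leq\binom{n\,r(I)+d-1}{d}.$$
 For $d\geq2$ and $n\geq 2$, equality holds if and only if $I$ is a power of $\mm$.
 \item One has $e(I)\leq r(I)^d$. For $d\geq 2$, equality holds if and only if $I$ is a power of $\mm$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to strongly stable ideals}\label{sub_reduction}
Let $S=\mathbb{C}[x_1,\ldots,x_d]$ and $\nn=(x_1,\ldots,x_d)$. A monomial ideal $I\subseteq S$ is \emph{strongly stable} if $x_ju\in I$ implies $x_iu\in I$, for every monomial $u$ and all $i<j$. The unit ideal is allowed.

For an ideal $I$ of a local ring $(R,\mm)$, let $I^*\subseteq\gr_\mm(R)$ be the ideal generated by the initial forms of the elements of $I$. We shall use the standard relations
\begin{equation}\label{initial_forms}
 \gr_\mm(R)/I^*\cong\gr_\mm(R/I)\qquad\text{and}\qquad I^*J^*\subseteq (IJ)^*.
\end{equation}
The next lemma combines the degenerations used in \cite[Theorem 3.16 and Lemma 5.1]{DT26}.

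\begin{lemma}\label{reduction}
Let $I,J$ be $\mm$-primary ideals of $R$. There are strongly stable $\nn$-primary ideals $I^\dagger,J^\dagger\subseteq S$ with the following properties.
\begin{enumerate}[$(i)$]
 \item The Hilbert functions of $S/I^\dagger$ and $S/J^\dagger$ are those of $\gr_\mm(R/I)$ and $\gr_\mm(R/J)$, respectively.
 \item $\lambda(R/IJ)\leq\lambda(S/I^\dagger J^\dagger)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply three operations to ideals in turn. Each operation $T$ preserves the Hilbert function of the quotient and satisfies $T(I)T(J)\subseteq T(IJ)$. Therefore the colength of $T(I)T(J)$ is at least that of $IJ$, and both properties persist at each stage.

The first operation is $I\mapsto I^*$, for which we have \eqref{initial_forms}. It produces graded ideals of $\gr_\mm(R)\cong k[x_1,\ldots,x_d]$.

The second is passage to the initial ideal for a monomial order. It preserves Hilbert functions \cite[Theorem 15.26]{Eis95}, and the initial term of a product is the product of the initial terms. We now have two monomial ideals. Their Hilbert functions, and that of their product, depend only on the exponents of the generators. So we may replace $k$ by $\mathbb{C}$.

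The third is passage to the generic initial ideal for the reverse lexicographic order with $x_1>\cdots>x_d$. A single general $g\in\mathrm{GL}_d(\mathbb{C})$ computes the generic initial ideals of $I$, $J$ and $IJ$ \cite[Theorem 15.18]{Eis95}. Hence
$$\Gin(I)\Gin(J)=\mathrm{in}(gI)\,\mathrm{in}(gJ)\subseteq\mathrm{in}(g(IJ))=\Gin(IJ).$$
In characteristic zero, generic initial ideals are strongly stable \cite[Theorems 15.20 and 15.23]{Eis95}.
\end{proof}

\subsection{Slices of strongly stable ideals}
Suppose that $d\geq 2$, and identify $S'=S/(x_1)$ with $\mathbb{C}[x_2,\ldots,x_d]$. For a monomial ideal $I\subseteq S$ of finite colength, its image $IS'$ is spanned by the monomials of $I$ not divisible by $x_1$. The exact sequence
$$0\longrightarrow S/(I:x_1)\xrightarrow{\ x_1\ }S/I\longrightarrow S'/IS'\longrightarrow 0$$
shows that
\begin{equation}\label{slice}
 b_d\big(r_d(I)\big)=b_d\big(r_d(I:x_1)\big)+b_{d-1}\big(r_{d-1}(IS')\big).
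\end{equation}
If $I$ is proper, then so is $IS'$, and $I:x_1$ has smaller colength than $I$. If $I$ is strongly stable, then so are $I:x_1$ and $IS'$.

\begin{lemma}\label{drop}
Let $d\geq 1$, and let $I\subseteq S$ be a strongly stable $\nn$-primary ideal. Then
$$r_d(I:x_1)\leq r_d(I)-1.$$
\end{lemma}
\begin{proof}
We use induction on $d$ and, for fixed $d$, on $\lambda(S/I)$. If $d=1$, then $r_1$ is the colength and equality holds. Let $d\geq 2$, and put $L=I:x_1$ and $z=r_d(L)$. If $L=S$, the assertion is just $r_d(I)\geq 1$. So assume that $L$ is proper.

By induction on the colength, $r_d(L:x_1)\leq z-1$. Applying \eqref{slice} to $L$ and using \eqref{pascal}, we get
$$b_{d-1}\big(r_{d-1}(LS')\big)\geq b_d(z)-b_d(z-1)=b_{d-1}(z).$$
Thus $r_{d-1}(LS')\geq z$.

If $u\in S'$ is a monomial with $x_2u\in I$, then $x_1u\in I$ by strong stability. This means that $IS':x_2\subseteq LS'$. By induction on $d$, applied to the ideal $IS'$ and the largest variable $x_2$ of $S'$,
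$$r_{d-1}(IS')\geq r_{d-1}(IS':x_2)+1\geq r_{d-1}(LS')+1\geq z+1.$$
Now \eqref{slice} and \eqref{pascal} give $b_d(r_d(I))\geq b_d(z)+b_{d-1}(z+1)=b_d(z+1)$. Hence $r_d(I)\geq z+1$.
\end{proof}

\begin{remark}
The lemma fails for arbitrary monomial ideals, which is why generic initial ideals are needed. For $I=(x_1^2,x_2^2)\subseteq\mathbb{C}[x_1,x_2]$ and $i=1,2$, one finds $r_2(I)-r_2(I:x_i)=(\sqrt{33}-\sqrt{17})/2<1$.
\end{remark}

\begin{proposition}\label{stable_case}
Let $I,J\subseteq S$ be strongly stable ideals of finite colength. Then $r_d(IJ)\leq r_d(I)+r_d(J)$. If $d\geq 2$, both ideals are proper, and equality holds, then both are powers of $\nn$.
\end{proposition}
\begin{proof}
We use induction on $d$ and, for fixed $d$, on $\lambda(S/I)+\lambda(S/J)$. There is nothing to prove if $d=1$ or if one of the ideals is $S$. So let $d\geq 2$, and let $x=r_d(I)\geq 1$ and $y=r_d(J)\geq 1$. Set
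$$\delta_I=x-r_d(I:x_1),\qquad\delta_J=y-r_d(J:x_1),\qquad\delta=\max\{\delta_I,\delta_J\}.$$
By Lemma \ref{drop}, both $\delta_I$ and $\delta_J$ are at least $1$. After exchanging $I$ and $J$ if necessary, we have $\delta=\delta_I$. In particular $\delta\leq x$.

\smallskip\noindent
\emph{Step 1: the inequality.} We have $r_d(I:x_1)=x-\delta$ and $r_d(J:x_1)\geq\max\{y-\delta,0\}$. Comparing \eqref{slice} with Definition \ref{def_xi}, we obtain
$$r_{d-1}(IS')=\xi_\delta(x)\qquad\text{and}\qquad r_{d-1}(JS')\leq\xi_\delta(y).$$
Since $(IJ)S'=(IS')(JS')$, induction on $d$ and Proposition \ref{superadditive} give
\begin{equation}\label{part_one}
 \lambda\big(S'/(IJ)S'\big)\leq b_{d-1}\big(\xi_\delta(x)+\xi_\delta(y)\big)\leq b_{d-1}\big(\xi_\delta(x+y)\big)=b_d(x+y)-b_d(x+y-\delta).
\end{equation}
On the other hand, $(I:x_1)J\subseteq IJ:x_1$. By induction on the colength, applied to the pair $I:x_1$ and $J$,
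\begin{equation}\label{part_two}
 \lambda\big(S/(IJ:x_1)\big)\leq\lambda\big(S/(I:x_1)J\big)\leq b_d(x-\delta+y).
\end{equation}
By \eqref{slice}, the left sides of \eqref{part_one} and \eqref{part_two} add up to $\lambda(S/IJ)$. Hence $\lambda(S/IJ)\leq b_d(x+y)$, as required.

\smallskip\noindent
\emph{Step 2: the case of equality.} Suppose that $\lambda(S/IJ)=b_d(x+y)$. Then all inequalities in \eqref{part_one} and \eqref{part_two} are equalities. Proposition \ref{superadditive} forces $\delta=1$, so $\delta_I=\delta_J=1$. Equality in \eqref{part_two} and the induction hypothesis show that $I:x_1$ is either $S$ or a positive power of $\nn$. Write $I:x_1=\nn^{t-1}$ with $t\geq 1$. Then $x=t$.

If $I$ contains a monomial of degree $a$, then $a\geq1$, and $x_1^a\in I$ by strong stability. So $x_1^{a-1}\in\nn^{t-1}$, and $a\geq t$. This proves $I\subseteq\nn^t$. Both ideals have colength $b_d(t)$, so $I=\nn^t$. Since $\delta=\delta_J$ as well, we may repeat both steps with $I$ and $J$ exchanged. Hence $J$ is also a power of $\nn$.
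\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $r(\mm^t)=t$ and $e(\mm^t)=t^d$, powers of $\mm$ give equality in all three parts.

\smallskip\noindent
$(i)$. Choose $I^\dagger,J^\dagger$ as in Lemma \ref{reduction}. By Proposition \ref{stable_case},
$$r(IJ)\leq r(I^\dagger J^\dagger)\leq r(I^\dagger)+r(J^\dagger)=r(I)+r(J).$$
Suppose that $d\geq 2$ and that equality holds throughout. Then $I^\dagger=\nn^t$ for some $t$. By Lemma \ref{reduction}\,$(i)$, the ring $\gr_\mm(R/I)$ vanishes in degree $t$, so $\mm^t\subseteq I$ by Nakayama's lemma. Moreover $\lambda(R/I)=b_d(t)=\lambda(R/\mm^t)$. Thus $I=\mm^t$. The same argument applies to $J$.

\smallskip\noindent
$(ii)$. The case $n=1$ is the definition of $r(I)$. For $n\geq 2$, repeated use of $(i)$ gives
$$r(I^n)\leq r(I^2)+(n-2)r(I)\leq n\,r(I).$$
If $d\geq 2$ and $I$ is not a power of $\mm$, the second inequality is strict.

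\smallskip\noindent
$(iii)$. By $(ii)$,
$$e(I)=\lim_{n\to\infty}\frac{\lambda(R/I^n)}{n^d/d!}\leq\lim_{n\to\infty}\prod_{j=0}^{d-1}\Big(r(I)+\frac jn\Big)=r(I)^d.$$
Suppose that $d\geq 2$ and that $I$ is not a power of $\mm$. Applying this bound to $I^2$, and then $(i)$, we get $2^de(I)=e(I^2)\leq r(I^2)^d<2^dr(I)^d$.
\end{proof}

\subsection{Filtrations and lattice points}

\begin{corollary}\label{filtration}
Let $R$ be as in Setup \ref{setup}. Let $\mathbb{I}=\{I_n\}_{n\geq 1}$ be a family of $\mm$-primary ideals with $I_mI_n\subseteq I_{m+n}$ for all $m,n$. Then
$$e(\mathbb{I}):=\lim_{n\to\infty}\frac{\lambda(R/I_n)}{n^d/d!}=\inf_{n\geq 1}\Big(\frac{r(I_n)}{n}\Big)^d .$$
In particular, $\lambda(R/I_n)\geq b_d\big(n\,e(\mathbb{I})^{1/d}\big)$ for every $n\geq 1$.
\end{corollary}
\begin{proof}
Theorem \ref{mainthm} gives $r(I_{m+n})\leq r(I_mI_n)\leq r(I_m)+r(I_n)$. By Fekete's lemma, $r(I_n)/n$ converges to its infimum. It remains to note that $d!\,\lambda(R/I_n)/n^d=\prod_{j=0}^{d-1}\big((r(I_n)+j)/n\big)$.
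\end{proof}

\begin{remark}
Let $\mathbb{I}$ be a filtration of graded $\nn$-primary ideals of $S$, with $d\geq2$, and let $f_{\mathbb{I}}$ be its density function in the sense of \cite{DT26}. The integral formula of \cite[Theorem 3.4]{DT26} gives $e(\mathbb{I})=\int_0^\infty\big(d\,t^{d-1}-f_{\mathbb{I}}(t)\big)\,dt$. So Corollary \ref{filtration} bounds this integral in terms of any one member of the filtration.
\end{remark}

\begin{corollary}\label{lattice}
Let $C\subseteq\RR_{\geq 0}^d$ be a closed convex set with $C+\RR^d_{\geq 0}\subseteq C$. Assume that $\Delta=\RR^d_{\geq 0}\setminus C$ is nonempty and bounded. Then
$$\#(\Delta\cap\NN^d)\geq b_d\Big(\big(d!\,\mathrm{vol}(\Delta)\big)^{1/d}\Big).$$
In particular, let $w_1,\ldots,w_d$ be positive real numbers with geometric mean $w$. Then the inequality $\sum_i a_i/w_i<1$ has at least $\binom{w+d-1}{d}$ solutions in nonnegative integers.
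\end{corollary}
\begin{proof}
Let $I_n\subseteq R=\mathbb{C}[[x_1,\ldots,x_d]]$ be generated by the monomials with exponent in $nC$. Convexity gives $I_mI_n\subseteq I_{m+n}$, and we have $\lambda(R/I_n)=\#(n\Delta\cap\NN^d)$. The boundary of $\Delta$ has measure zero, so $e(\mathbb{I})=d!\,\mathrm{vol}(\Delta)$. Now use Corollary \ref{filtration} with $n=1$.
\end{proof}

The last bound is an equality when all the $w_i$ are equal to the same integer.

\section{Multiplicities of ideals in a Noetherian local ring}\label{general}

\subsection{Setup}\label{setup2}
From now on $(R,\mm)$ is any Noetherian local ring of dimension $d\geq 1$ with residue field $k$, and $I$ is an $\mm$-primary ideal. As before, $r(I)=r_d(I)$.

The faithfully flat extension $R\to R[T]_{\mm R[T]}$ preserves dimension, colengths, multiplicities, numbers of generators, and integral closedness of ideals \cite[Lemma 8.4.2]{HS06}. In the proofs below we therefore assume that $k$ is infinite.

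\subsection{The sharp form of Lech's inequality}
The passage from polynomial rings to general local rings in the next proof is Lech's \cite{Lec60}.

\begin{theorem}\label{sharp_lech}
Let $R$ and $I$ be as in Setup \ref{setup2}. Then $e(I)\leq e(R)\,r(I)^d$. Equivalently,
\begin{equation}\label{product_form}
 \prod_{j=0}^{d-1}\left(\Big(\frac{e(I)}{e(R)}\Big)^{1/d}+j\right)\leq d!\,\lambda(R/I).
\end{equation}
If $d\geq 2$ and equality holds, then $r(I)$ is an integer $t$ and $\mm^t\subseteq I$.
\end{theorem}
\begin{proof}
The two forms are equivalent because $b_d$ is increasing.

Let $G=\gr_\mm(R)$. Since $k$ is infinite, $G$ has a Noether normalization $P=k[y_1,\ldots,y_d]\subseteq G$ generated by linear forms. Comparing Hilbert polynomials shows that the finite graded $P$-module $G$ has rank $e(R)$. Put $J=I^*\cap P$. This is a proper graded ideal of $P$, and there is a graded injection
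\begin{equation}\label{injection}
 P/J\hookrightarrow G/I^*\cong\gr_\mm(R/I).
\end{equation}
Hence $J$ has finite colength and $r(J)\leq r(I)$.

By \eqref{initial_forms} we have $J^nG\subseteq (I^n)^*$, so $\lambda(R/I^n)\leq\dim_k G/J^nG$ for all $n$. Thus $e(I)$ is at most the multiplicity $e(J;G)$ of $J$ on the $P$-module $G$. Over a local domain, the multiplicity of an ideal on a finite module is the rank of the module times the multiplicity of the ideal \cite[Section 11.2]{HS06}. We apply this fact and Theorem \ref{mainthm}\,$(iii)$ to the localization of $P$ at $(y_1,\ldots,y_d)$, and get
$$e(I)\leq e(J;G)=e(R)\,e(J)\leq e(R)\,r(J)^d\leq e(R)\,r(I)^d .$$

Suppose that $d\geq 2$ and that equality holds throughout. By Theorem \ref{mainthm}\,$(iii)$, $J=(y_1,\ldots,y_d)^t$ for some $t\geq1$. Then $r(I)=r(J)=t$, so \eqref{injection} is an isomorphism. Therefore $\gr_\mm(R/I)$ vanishes in degree $t$, and $\mm^t\subseteq I$ by Nakayama's lemma.
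\end{proof}

For $e(R)=1$, inequality \eqref{product_form} answers Question \ref{question}\,$(i)$. In general, multiplying it by $e(R)\geq 1$ shows that $\prod_{j=0}^{d-1}(e(I)^{1/d}+j)\leq d!\,e(R)\,\lambda(R/I)$.

\begin{example}\label{sharp_example}
Let $a,d,t$ be positive integers, and let $g\in(x_1,\ldots,x_d)^{at}\subseteq k[[x_1,\ldots,x_d]]$. Put
$$R=k[[x_1,\ldots,x_d,z]]/(z^a-g),\qquad I=(z)+(x_1,\ldots,x_d)^t.$$
The ring $R$ is free of rank $a$ over $k[[x_1,\ldots,x_d]]$, and $z$ is integral over $(x_1,\ldots,x_d)^tR$. Hence $e(R)=a$ and $e(I)=at^d$. Also $\lambda(R/I)=b_d(t)$, so $r(I)=t$. Thus equality occurs in Theorem \ref{sharp_lech} for every dimension, every multiplicity, and every positive integer value of $r(I)$.
\end{example}

When $d\geq2$ and $r(I)$ is not an integer, the inequality is strict. We do not determine the exact maximum of $e(I)$ for such colengths.

\subsection{Log canonical thresholds}
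Let $R$ be the local ring of a closed point on a smooth complex variety of dimension $d$. De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04} proved that the log canonical threshold of an $\mm$-primary ideal satisfies both $d!\,\lambda(R/I)\geq(d/\mathrm{lct}(I))^d$ and $e(I)\geq(d/\mathrm{lct}(I))^d$. The second of these now gives a sharp version of the first.

\begin{corollary}
For such a ring $R$ and every $\mm$-primary ideal $I$,
$$\lambda(R/I)\geq\binom{d/\mathrm{lct}(I)+d-1}{d}.$$
Equality holds if and only if $I$ is a power of $\mm$.
\end{corollary}
\begin{proof}
We have $d/\mathrm{lct}(I)\leq e(I)^{1/d}\leq r(I)$ by Theorem \ref{mainthm}\,$(iii)$. The last inequality is strict unless $I$ is a power of $\mm$, which is automatic for $d=1$. Conversely, $\mathrm{lct}(\mm^t)=d/t$.
\end{proof}

\section{Mixed multiplicities and numbers of generators}\label{section_mixed}

We keep Setup \ref{setup2} and the notation \eqref{def_mixed}.

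\subsection{Known results on mixed multiplicities}
Two classical facts will be used.

\begin{theorem}[Teissier; Rees and Sharp]\label{TRS}
For $0\leq i\leq d$, one has $e_i(\mm\vert I)^d\leq e(R)^{d-i}\,e(I)^i$.
\end{theorem}
See \cite{Tei77}, \cite{RS78}, or \cite[Section 17.7]{HS06}.

\begin{theorem}[Risler and Teissier]\label{RT}
Assume that $d\geq 2$ and that $k$ is infinite. There is a nonempty Zariski open subset $U\subseteq\mm/\mm^2$ with the following property. If $x\in\mm$ has its image in $U$, then $R'=R/xR$ has dimension $d-1$, and $e_i(\mm R'\vert IR')=e_i(\mm\vert I)$ for $0\leq i\leq d-1$.
\end{theorem}
See \cite[Proposition 17.2.2 and Theorem 17.4.6]{HS06}.

\subsection{Inequalities involving colengths}

\begin{theorem}\label{mixed}
Let $R$ and $I$ be as in Setup \ref{setup2}. Then $e_i(\mm\vert I)\leq e(R)\,r(I)^i$ for $0\leq i\leq d$, and
\begin{equation}\label{stirling}
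 \sum_{i=1}^d c(d,i)\,e_i(\mm\vert I)\leq d!\,e(R)\,\lambda(R/I).
\end{equation}
If $R$ is regular, equality holds in \eqref{stirling} if and only if $I$ is a power of $\mm$.
\end{theorem}
\begin{proof}
The first assertion follows by substituting Theorem \ref{sharp_lech} into Theorem \ref{TRS}. The numbers $c(d,1),\ldots,c(d,d)$ are positive, so
$$\sum_{i=1}^d c(d,i)\,e_i(\mm\vert I)\leq e(R)\sum_{i=1}^d c(d,i)\,r(I)^i=d!\,e(R)\,b_d(r(I)).$$
This is \eqref{stirling}. Now let $R$ be regular. Equality forces $e(I)=r(I)^d$, so $I$ is a power of $\mm$; this is Theorem \ref{mainthm}\,$(iii)$ for $d\geq2$ and is automatic for $d=1$. The converse follows from $e_i(\mm\vert\mm^t)=t^i$.
\end{proof}

The case $a=1$ of the next corollary is the inequality \eqref{hsv} of \cite{HSV19}. The largest admissible exponent grows linearly with $d$.

\begin{corollary}\label{best_power}
Let $R$ be as in Setup \ref{setup2}, and let $a\geq 0$ be an integer. The inequality
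$$e(\mm^aI)\leq d!\,e(R)\,\lambda(R/I)$$
holds for all $\mm$-primary ideals $I$ if and only if $(a+1)^d\leq d!$.
\end{corollary}
\begin{proof}
Necessity follows by taking $I=\mm$. Conversely, assume that $(a+1)^d\leq d!$, and write $r=r(I)\geq 1$. By \eqref{def_mixed} and Theorem \ref{mixed}, $e(\mm^aI)\leq e(R)(r+a)^d$. The geometric mean is superadditive, so
$$\big(d!\,\lambda(R/I)\big)^{1/d}=\prod_{j=1}^{d}\big((r-1)+j\big)^{1/d}\geq r-1+(d!)^{1/d}\geq r+a.\qedhere$$
\end{proof}

\subsection{Inequalities involving numbers of generators}
Integrally closed ideals are $\mm$-full, and this turns their number of generators into a colength in one dimension less \cite{Got87}, \cite{Wat87}. The same device is used for Lech-type bounds in \cite{DS19} and \cite{HSV19}. We combine it with Theorem \ref{mixed}.

\begin{theorem}\label{generators}
Let $R$ and $I$ be as in Setup \ref{setup2}. Assume that $d\geq 2$ and that $I$ is integrally closed. Then
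$$\sum_{i=0}^{d-1}c(d,i+1)\,e_i(\mm\vert I)\leq(d-1)!\,e(R)\,\mu(I).$$
\end{theorem}
\begin{proof}
\emph{Step 1: choice of a hyperplane section.} Let $v_1,\ldots,v_s$ be the Rees valuations of $I$ \cite[Chapter 10]{HS06}. Since $I$ is integrally closed, an element $y\in R$ lies in $I$ if and only if $v_j(y)\geq v_j(I)$ for all $j$. Each $v_j(\mm)$ is positive and finite, so the ideal $\{x\in\mm\mid v_j(x)>v_j(\mm)\}$ contains $\mm^2$ and defines a proper subspace of $\mm/\mm^2$. As $k$ is infinite, we can choose $x\in\mm$ whose image avoids these subspaces and lies in the open set of Theorem \ref{RT}.

If $xy\in\mm I$, then $v_j(y)\geq v_j(I)$ for all $j$, so $y\in I$. Thus $\mm I:x=I$. Write $R'=R/xR$, $\mm'=\mm R'$ and $I'=IR'$. The kernel and the cokernel of multiplication by $x$ on $R/\mm I$ have the same length. Hence
\begin{equation}\label{mfull}
 \mu(I)=\lambda\big((\mm I:x)/\mm I\big)=\lambda(R'/\mm'I').
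\end{equation}

\smallskip\noindent
\emph{Step 2: the inequality on the section.} Expand both sides of $e\big((\mm')^a(\mm'I')^b\big)=e\big((\mm')^{a+b}(I')^b\big)$ by \eqref{def_mixed} and compare coefficients. With Theorem \ref{RT}, this gives
$$e_j(\mm'\vert\mm'I')=\sum_{i=0}^j\binom ji e_i(\mm'\vert I')=\sum_{i=0}^j\binom ji e_i(\mm\vert I)\qquad(0\leq j\leq d-1).$$
In particular $e(R')=e(R)$. Next, the polynomial identity
$$\sum_{j=1}^{d-1}c(d-1,j)(t+1)^j=(t+1)(t+2)\cdots(t+d-1)=\sum_{i=0}^{d-1}c(d,i+1)\,t^i$$
shows that $\sum_j c(d-1,j)\binom ji=c(d,i+1)$. Applying Theorem \ref{mixed} to the ideal $\mm'I'$ of the $(d-1)$-dimensional ring $R'$, we obtain
$$\sum_{i=0}^{d-1}c(d,i+1)\,e_i(\mm\vert I)=\sum_{j=1}^{d-1}c(d-1,j)\,e_j(\mm'\vert\mm'I')\leq(d-1)!\,e(R)\,\lambda(R'/\mm'I').$$
By \eqref{mfull}, this is the desired inequality.
\end{proof}

With $e(R)=1$, Theorems \ref{mixed} and \ref{generators} answer parts $(ii)$ and $(iii)$ of Question \ref{question}.

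\end{document}
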